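\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{2-Layer Fan-Planarity via Two-Vertex Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kobayashi and Okada proved that 2-layer fan-planar graphs can be recognized in
polynomial time. We give a short and self-contained proof of their theorem by
reducing the problem to reachability in a digraph with $O(n^2)$ nodes. For a
graph with $n$ vertices and $m$ edges, the time bound drops from
$n^{52+O(1)}$ to $O(n^4m)$.
\end{abstract}

\section{Introduction}

In a \emph{2-layer drawing} of a bipartite graph $G=(X\cup Y,E)$, the sets $X$
and $Y$ occupy two parallel lines, called \emph{layers}, and the edges are
straight segments. Such drawings are the basic step of layered graph
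drawing~\cite{STT}. The drawing is \emph{fan-planar} if the edges that cross any
one edge all share an end vertex. This is the 2-layer version of a notion due to
Kaufmann and Ueckerdt~\cite{KU}.

Recognizing fan-planar graphs is NP-complete without the restriction to
layers~\cite{Bin15}. For two layers, Binucci et al.~\cite{Bin17} characterized
the drawable graphs as the subgraphs of so-called stegosaurus graphs and
recognized the biconnected ones in linear time. Biedl et al.~\cite{Biedl} then
handled trees, and Odak, Rollin, and Scheele~\cite{ORS} have recently studied a
generalization in which the crossing edges have bounded matching number.

The recognition problem for arbitrary bipartite graphs was settled by Kobayashi
and Okada~\cite{KO}. They use two reduction rules and two obstructions to bound
the maximum degree by~13, so that every fan-planar drawing has at most $k=13$
crossings per edge. They then modify the $2^{O(k^3)}n^{4k+O(1)}$-time dynamic
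program of Kobayashi, Okada, and Wolff~\cite{KOW} for 2-layer $k$-planarity, and
rely on its correctness proof. In this paper, we prove their theorem directly,
with a smaller exponent.

\begin{theorem}\label{thm:main}
Whether a bipartite graph with $n$ vertices and $m\ge1$ edges has a 2-layer
fan-planar drawing can be decided in $O(n^4m)$ time.
\end{theorem}

The idea is to cut a drawing only where no crossing is in the way. Each such cut
passes through at most one vertex per layer, and the edges between two
consecutive cuts are covered by two vertices. An edge set covered by two
vertices is fan-planar \emph{however it is drawn}. Hence an algorithm only has
to find the cuts, and never has to remember vertex orders or count crossings
(Lemma~\ref{lem:chain}). There are only $O(n^2)$ candidates for a cut, since
deleting one vertex from each layer leaves at most ten components once duplicate
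leaves are removed (Lemma~\ref{lem:ten}). We need neither a degree bound nor an
algorithm for $k$-planarity.

Several ingredients come from earlier work; we prove all that we use.
Lemma~\ref{lem:leaf} is the first reduction rule of~\cite{KO}, and the
obstruction in the proof of Lemma~\ref{lem:ten}, a spider with five legs, is a
form of their obstructions. Lemma~\ref{lem:order} is the standard decomposition
of a poset into a linear sum. The fact behind Lemma~\ref{lem:fans}, that
crossings come in pairs of fans, was observed for maximal drawings by Biedl et
al.~\cite[proof of Theorem~1]{Biedl}, and Lemma~\ref{lem:chain} is a relative of
the characterization in~\cite{Bin17}. Describing a partial layout by a separator
and the components on its left goes back to Saxe's bandwidth
algorithm~\cite{Saxe} and is also used in~\cite{KOW,KO}. Our contribution is to
combine these ideas so that two-vertex separators suffice and the recognition
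problem becomes a path search.

\paragraph*{Notation and Terminology.}
We write an edge as $xy$ with $x\in X$ and $y\in Y$. A \emph{drawing} always
means a 2-layer drawing, that is, a linear order on each layer. Both orders are
written $<$ and read from left to right. Edges $xy$ and $x'y'$ with $x<x'$
\emph{cross} if $y'<y$; in particular, crossing edges are disjoint. In a given
drawing, $\chi(e)$ is the set of edges crossing $e$. As in~\cite{KO}, a
\emph{violating triple} consists of an edge and two disjoint edges that cross
it, so its three edges form a matching. Pairwise intersecting edges of a
bipartite graph share a vertex, and hence a drawing is fan-planar exactly when
it has no violating triple.

A \emph{leaf} is a vertex of degree~1. For $F\subseteq E$, let $V(F)$ be the set
of ends of the edges in $F$. We say that $F$ is \emph{covered by two vertices}
if some set of at most two vertices meets every edge of $F$. Such an $F$
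contains no matching of size three, and thus no violating triple in any drawing.

\section{2-Layer Fan-Planarity}

Fan-planarity is inherited by subdrawings, and different components can be drawn
side by side. We therefore assume throughout that $G$ is connected and has at
least one edge.

\subsection{Leaf Reduction}

We begin with the only reduction rule that we need.

\begin{lemma}\label{lem:leaf}
Let $u$ and $w$ be distinct leaves with the same neighbor. If $G-w$ has a
fan-planar drawing, then so does $G$.
\end{lemma}

\begin{proof}
Insert $w$ immediately to the right of $u$. The edges at $u$ and $w$ then cross
the same edges, and no matching contains both of them. Replacing $w$ by $u$
would thus turn a violating triple that uses $w$ into a violating triple of the
drawing of $G-w$.
\end{proof}

Call $G$ \emph{reduced} if no vertex is adjacent to two leaves.

\begin{lemma}\label{lem:ten}
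If $G$ is reduced and has a fan-planar drawing, then $G-\{x,y\}$ has at most ten
components for all $x\in X$ and $y\in Y$.
\end{lemma}

\begin{proof}
As $G$ is connected, every component of $G-\{x,y\}$ contains a neighbor of $x$
or $y$. No vertex is adjacent to both $x$ and $y$, so a one-vertex component is
a leaf of $G$. There are at most two of these because $G$ is reduced.

Suppose that there are nine larger components. By symmetry, we may assume that
five of them contain a neighbor of $x$. In each of these five, choose an edge
$x_iy_i$ such that $y_i$ is adjacent to $x$. In a fan-planar drawing, three of
the five vertices $x_i$ lie on the same side of $x$. After mirroring and
renumbering, $x_1,x_2,x_3<x$ and $y_1<y_2<y_3$. Now $xy_1$ crosses the disjoint
edges $x_2y_2$ and $x_3y_3$, a contradiction.
\end{proof}

\subsection{Decomposition}

The \emph{crossing graph} of a drawing has the edges of $G$ as its nodes, two of
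them being adjacent if they cross. Adapting a term from~\cite{Biedl}, we call
its connected components \emph{patches}. The patches partition $E$, and an
uncrossed edge is a patch by itself. Write $xy\preceq x'y'$ if $x\le x'$ and
$y\le y'$. This is a partial order on $E$ in which two edges are incomparable
exactly when they cross.

\begin{lemma}\label{lem:order}
The patches of a drawing can be numbered $P_1,\dots,P_t$ so that $e\preceq g$
whenever $e\in P_i$, $g\in P_j$, and $i<j$.
\end{lemma}

\begin{proof}
Let $e$ be a minimal edge, let $P_1$ be its patch, and let $g\notin P_1$. Then
$g$ is comparable with every edge of $P_1$, and $e\preceq g$ by minimality. If
$f,f'\in P_1$ cross and $f\preceq g$, then also $f'\preceq g$, since otherwise
$f\preceq g\preceq f'$. As $P_1$ is connected in the crossing graph, it follows
that $f\preceq g$ for all $f\in P_1$. Remove $P_1$ and repeat.
\end{proof}

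\begin{lemma}\label{lem:fans}
Every patch of a fan-planar drawing is covered by two vertices.
\end{lemma}

\begin{proof}
We first claim that if distinct edges $f$ and $g$ cross a common edge $e$, then
one of $\chi(f)$ and $\chi(g)$ contains the other. By fan-planarity, $f$ and $g$
share an end. Up to exchanging the layers, mirroring, and exchanging $f$ and
$g$, we have $f=xy$, $g=xy'$, and $e=x_ey_e$ with $x_e<x$ and $y<y'<y_e$. Let
$h=x_hy_h$ cross $g$. If $x<x_h$ and $y_h<y'$, then $e$ crosses the disjoint
edges $g$ and $h$, which is impossible. Hence $x_h<x$ and $y'<y_h$, so $h$
crosses $f$. This proves the claim.

Now let $P$ be a patch; we may assume that $|P|\ge2$. Choose crossing edges
$e,f\in P$ that maximize $|\chi(e)|+|\chi(f)|$. For every $g\in\chi(e)$, this
choice gives $|\chi(g)|\le|\chi(f)|$, and so $\chi(g)\subseteq\chi(f)$ by the
claim. Symmetrically, $\chi(g)\subseteq\chi(e)$ for every $g\in\chi(f)$. Thus no
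edge of $\chi(e)\cup\chi(f)$ crosses an edge outside this set, which means that
$P=\chi(e)\cup\chi(f)$. By fan-planarity, one vertex covers $\chi(e)$ and one
vertex covers $\chi(f)$.
\end{proof}

We next express this structure without reference to a drawing. The
\emph{boundary} of $F\subseteq E$ is $\partial F=V(F)\cap V(E\setminus F)$. We
call $F$ \emph{thin} if $\partial F$ has at most one vertex in each layer. For
thin sets $F\subsetneq F'$, we write $F\to F'$ if
\begin{itemize}
\item[(a)] $F'\setminus F$ is covered by two vertices, and
\item[(b)] every vertex of $\partial F\cap\partial F'$ is an end of every edge
of $F'\setminus F$.
\end{itemize}

\begin{lemma}\label{lem:chain}
The graph $G$ has a fan-planar drawing if and only if there are thin sets
$F_0,\dots,F_t$ with $\emptyset=F_0\to F_1\to\dots\to F_t=E$.
\end{lemma}

\begin{proof}
Given a fan-planar drawing, number its patches as in Lemma~\ref{lem:order} and
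let $F_i=P_1\cup\dots\cup P_i$. If $u,v\in\partial F_i$ lie in the same layer,
then $u\le v$, because $u$ has an edge in $F_i$ and $v$ has an edge outside
$F_i$. Likewise $v\le u$, so $F_i$ is thin. Condition~(a) for $F_{i-1}\to F_i$
is Lemma~\ref{lem:fans}. For~(b), a vertex
$v\in\partial F_{i-1}\cap\partial F_i$ is an end of some $e\in F_{i-1}$ and of
some $g\notin F_i$. Every $f\in P_i$ satisfies $e\preceq f\preceq g$, and hence
also has $v$ as an end.

Conversely, given the sets $F_i$, we show by induction that the graph
$(V(F_i),F_i)$ has a fan-planar drawing in which each vertex of $\partial F_i$
is rightmost in its layer. The case $i=0$ is trivial, and the case $i=t$ proves
the lemma. For $i\ge1$, take such a drawing for $F_{i-1}$ and let
$P=F_i\setminus F_{i-1}$. Call the vertices of $V(F_{i-1})$ \emph{old} and the
other vertices of $V(F_i)$ \emph{new}. Append the new vertices at the right ends
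of their layers, in any order in which those in $\partial F_i$ come last. This
is possible because $F_i$ is thin.

Each end of an edge of $P$ is new or belongs to $\partial F_{i-1}$. In both
cases no old vertex lies to its right, so no edge of $P$ crosses an edge of
$F_{i-1}$. A violating triple would therefore lie within $F_{i-1}$ or within
$P$. The induction hypothesis excludes the former, and (a) excludes the latter.

It remains to check that every old vertex $v\in\partial F_i$ is rightmost. Such
a vertex has an edge in $F_{i-1}$ and an edge outside $F_i$. Hence
$v\in\partial F_{i-1}$, and $v$ was rightmost before this step. By~(b), every
edge of $P$ has $v$ as an end, so nothing was appended to the layer of $v$.
\end{proof}

\subsection{Algorithm}

It remains to list the thin sets and to search for the sequence in
Lemma~\ref{lem:chain}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
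By Lemma~\ref{lem:leaf}, we may delete leaves until $G$ is reduced; the graph
stays connected and keeps an edge. We then compute the components of $G-\{x,y\}$
for all $x\in X$ and $y\in Y$. If some pair leaves more than ten components, we
reject, as justified by Lemma~\ref{lem:ten}.

Otherwise, each pair $(x,y)$ partitions $E$ into at most eleven classes: for
each component $C$ of $G-\{x,y\}$, the set of edges with an end in $C$, and the
set $\{xy\}$ if $xy\in E$. We have $\partial F\subseteq\{x,y\}$ exactly when, at
every vertex other than $x$ and $y$, either all edges or no edges belong to $F$.
Since each $C$ is connected, this holds exactly when $F$ is a union of classes.
Moreover, $F$ is thin exactly when $\partial F\subseteq\{x,y\}$ for some pair
$(x,y)$. Hence there are at most $2^{11}|X||Y|$ thin sets, and we can list them
all, possibly with repetitions, in $O(n^2m)$ time.

For two listed sets, we can test $F\to F'$ in $O(m)$ time. This is immediate for
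the inclusion and for~(b). For~(a), there are at most four covers to try: take
an end of one edge, and then an end of one edge that is still uncovered, if
there is any. We thus build the digraph of the relation $\to$ in $O(n^4m)$ time.
By Lemma~\ref{lem:chain}, $G$ has a fan-planar drawing if and only if $E$ is
reachable from $\emptyset$ in this digraph, which a graph search decides in
$O(n^4)$ time.
\end{proof}

\section{Conclusions}

We have reduced 2-layer fan-planarity to finding a path among $O(n^2)$ thin edge
sets. The proofs of Lemmas~\ref{lem:chain} and~\ref{lem:leaf} turn such a path
into a drawing. Since a 2-layer fan-planar graph with $n\ge3$ vertices has at
most $2n-4$ edges~\cite{Bin15}, rejecting denser inputs at the start gives a
running time of $O(n^5)$.

Kobayashi and Okada~\cite{KO} also give a linear-time algorithm for the
one-sided problem, in which the order of one layer is prescribed. That is a
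separate result, which we have not reproved. For the problem considered here,
the bottleneck is the comparison of all pairs of thin sets. It would be
interesting to know whether a more selective search can reach linear time.

\subsection*{AI Usage Statement}

The argument and the text of this paper were produced by an AI model, building
on the earlier work credited in the introduction.

\end{document}
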